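\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Self-similar spreading of an arbitrary finite mass in a one-dimensional chemorepulsion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully parabolic chemorepulsion system on the line, with a signal that is produced by the cells and is not degraded. Any finite mass released in an environment free of signal is shown to spread over distances of order $t^{2/3}$. The density converges in $L^1$ to an explicit profile bounded by two shocks that run into vacuum. No smallness or symmetry is assumed.
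The profile solves a $2\times2$ hyperbolic system studied by T\'oth and Werner, and the main point is that it is the only entropy solution issued from a Dirac mass within the natural invariant region. We prove this with a singular entropy, whose flux through a vacuum front does not depend on the speed of the front. The fronts are controlled, without $L^\infty$ or $BV$ bounds, by a De Giorgi type lemma and compensated compactness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main theorems}

This paper concerns the system
\begin{equation}\label{KS}
\pa_t n=\pa_{xx}n+\pa_x(n\,\pa_xv),\qquad \pa_tv=\pa_{xx}v+n,\qquad x\in\R,\ t>0,
\end{equation}
for a population $n\ge0$ that moves away from a signal $v$ of its own making (see Subsection \ref{model}). We ask how a finite mass $M=\int n\,dx$ is distributed after a long time. In terms of $U=(n,u)$, $u=-\pa_xv$, the system is the case $\eps=1$ of
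\begin{equation}\label{sys}
\pa_tn+\pa_x(nu)=\eps\,\pa_{xx}n,\qquad \pa_tu+\pa_xn=\eps\,\pa_{xx}u.
\end{equation}

\subsection{The source wave of \eqref{sys}}
The mass-preserving scaling
\begin{equation}\label{scal}
n_\lambda(t,x)=\lambda^2n(\lambda^3t,\lambda^2x),\qquad u_\lambda(t,x)=\lambda u(\lambda^3t,\lambda^2x)
\end{equation}
changes $\eps$ into $\eps/\lambda$. Large times therefore lead to the hyperbolic system $\eps=0$ with the initial datum $(M\delta_0,0)$. That problem has the explicit solution $\bar U=(\bar n,-\pa_x\bar v)$, where
\begin{equation}\label{wave}
\bar n=\frac{\bar R(t)^2+3x^2}{9t^2}\,\mathbf 1_{\{|x|<\bar R(t)\}},\qquad
\bar v=\frac{(\bar R(t)^2-x^2)_+}{3t},\qquad
\bar R(t)=\Big(\frac{9Mt^2}{4}\Big)^{1/3}.
\end{equation}
The density is smallest at the origin and four times larger at the edges. At $x=\bar R(t)$, a shock of speed $\sigma=\bar R'(t)$ joins the state $(\sigma^2,\sigma)$ to the vacuum $(0,0)$. At the vacuum the two characteristic speeds $\frac12(u\pm\sqrt{u^2+4n})$ coincide.

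\subsection{Convergence to the wave and its uniqueness}
Our first result says that \eqref{wave} attracts solutions of any size.

\begin{theorem}\label{main}
Let $n_0$ and $v_0'$ be bounded and uniformly continuous, with $(1+x^2)n_0\in L^1(\R)$, $M=\int n_0>0$, and
\begin{equation}\label{data}
3\,|v_0'|^2\le4\,n_0 .
\end{equation}
(Any $n_0\geq 0$ satisfies \eqref{data} if $v_0$ is constant.) Then the solution of \eqref{KS} is global and has the following properties.

{\bf (i) Spreading rate:} For some $C$ depending on the data and all $t\ge0$,
\begin{equation}\label{bounds}
\int_\R x^2n(t,x)\,dx\le C(1+t)^{4/3},\qquad \int_0^t\!\!\int_\R n^2\,dx\,ds\le C(1+t)^{1/3}.
\end{equation}

{\bf (ii) Convergence:} As $t\to\infty$,
\[
\|n(t)-\bar n(t)\|_{L^1}+\|\pa_xv(t)-\pa_x\bar v(t)\|_{L^2}+t^{-1/3}\|v(t)-\bar v(t)\|_{L^\infty}\longrightarrow0 .
\]
\end{theorem}

The second result needs some terminology. Put
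\[
\rho=n-\tfrac34u^2,\qquad K=\{(n,u):\rho\ge0\},\qquad K^\circ=\{\rho>0\}.
\]
An \emph{entropy pair} is a map $j=(\eta,q)\in C(K)\cap C^2(K^\circ)$ with
\begin{equation}\label{pair}
q_n=u\eta_n+\eta_u,\quad q_u=n\eta_n,\qquad |\eta|\le C(1+n),\quad |q|\le C(1+n)^{3/2}.
\end{equation}
We write $\dv j=\pa_t\eta+\pa_xq$. An \emph{entropy solution} in an open set $\Omega\subset\R^2$ is a measurable $U:\Omega\to K$ with $n\in L^2_{loc}(\Omega)$, such that $\dv j(U)\le0$ for every entropy pair with $\eta$ convex. The choices $\pm j_n$ and $\pm j_u$, where
\[
j_n=(n,nu),\qquad j_u=(u,n),
\]
show that $U$ is a weak solution of \eqref{sys} with $\eps=0$.

\begin{theorem}\label{uniq}
Let $U$ be an entropy solution in $\R^2\setminus\{(0,0)\}$. Suppose that $U=0$ for $t<0$ and that $\int n(t,x)\,dx=M>0$ for a.e.\ $t>0$. Then $U=\bar U$ a.e.\ in $\{t>0\}$.
\end{theorem}

Both theorems are proved in Section \ref{sec3}.

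\begin{remark}
By a change of units, Theorem \ref{main} covers any positive sensitivity and production rate, provided that cells and signal have the same diffusivity. That equality and \eqref{data} are both used to keep the solution in $K$. We do not treat unequal diffusivities, and we obtain no rate in (ii).
\end{remark}

On bounded domains, the chemorepulsion system with signal degradation relaxes to constants \cite{CLM}. On the whole space, decaying solutions of Keller--Segel systems with degradation spread diffusively; see \cite{NSU}, and \cite{KaSu} for the line. The hyperbolic system $\eps=0$ was derived formally from a deposition model by T\'oth and Werner \cite{TW}, who discuss its scaling, Riemann invariants and entropies; see also \cite{TV}. We claim no novelty for the formula \eqref{wave}. To our knowledge, neither its uniqueness nor its role as an attractor was known.

For a scalar conservation law, uniqueness of nonnegative source solutions is due to Liu and Pierre \cite{LP}. Escobedo, V\'azquez and Zuazua \cite{EVZ} showed that such solutions attract the viscous ones when convection dominates. Those results use comparison principles, which \eqref{sys} lacks. For systems, the method of scaling and compactness goes back to Chen and Frid \cite{CF}; the difficulty here is to identify the limit.

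\subsection{Ideas of proof}
For smooth solutions with $\eps=0$, the function $\rho^{-1/2}$ is conserved, with flux $-\frac12u\rho^{-1/2}$. It is convex on $K^\circ$ and infinite on $\pa K$. Behind a front of speed $\sigma$ we have $\rho=\sigma^2/4$. So this entropy enters the support at the rate
\begin{equation}\label{three}
(\sigma+\tfrac12u)\,\rho^{-1/2}=3,
\end{equation}
whatever $\sigma$ is. There are two fronts, and interior shocks only dissipate. We thus expect $\int_{I(t)}\rho^{-1/2}\le6t$ on the occupied interval $I(t)$.

This bounds $\int\rho$ from below by an increasing function of $|I(t)|$. The identity $\int v=Mt$ bounds $\int u^2$ from below by a decreasing function of $|I(t)|$. The resulting lower bound for $\int\rho+\frac34\int u^2=M$ has minimum exactly $M$. Hence all inequalities are equalities, and this determines the solution.

Most of the work is to justify \eqref{three}, because an entropy solution may be unbounded and may oscillate near its fronts. A De Giorgi iteration shows that the fronts are absolutely continuous and nondegenerate. We then blow up at almost every point of a front. In the limit one Riemann invariant is constant, and the remaining scalar problem forces the front state to be $(\sigma^2,\sigma)$.

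Several tools are borrowed. Blow-up at a boundary follows Vasseur's approach to strong traces \cite{Va}; see \cite{AMT} for related Liouville theorems for $2\times2$ systems. The compactness lemma is the method of Tartar and DiPerna \cite{Ta,DiP}, with one-sided entropies as in Serre \cite{Se}. The identity in Subsection \ref{state} adapts an argument of De Lellis, Otto and Westdickenberg \cite{DOW}. Our entropies come from a generating function, in the spirit of \cite{LPT,GT}.

\subsection{A model of self-repelling motion}\label{model}
System \eqref{KS} is the Keller--Segel model with the sign of the taxis reversed and no decay of the signal. It is also a mean-field description of many walkers that avoid the places already visited by the population. For a single such walker, Amit, Parisi and Peliti \cite{APP} introduced the ``true'' self-avoiding walk. The exponent $2/3$ was proved for a one-dimensional version by T\'oth \cite{To}. Theorem \ref{main} gives the same exponent for the population, along with its limiting shape.

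\section{Preliminaries}

For two pairs we set $j\wedge j'=\eta q'-\eta'q$, and $D^2\eta[Z]$ denotes the Hessian form of $\eta$ at $Z\in\R^2$. Entropy solutions are preserved by the reflection $(n,u)(t,x)\mapsto(n,-u)(t,-x)$ and by the maps
\begin{equation}\label{inv}
(n,u)\mapsto\Big(\frac{\tau^2}{r^2}\,n,\ \frac\tau r\,u\Big)(t_0+\tau t,\,x_0+rx),\qquad \tau,r>0 .
\end{equation}

\subsection{Useful entropies}
A function $\eta$ has a flux in $K^\circ$ exactly when $\mathcal L\eta:=n\eta_{nn}-u\eta_{nu}-\eta_{uu}=0$. We say that $\eta$ has degree $k$ if $\eta(\lambda^2n,\lambda u)=\lambda^k\eta(n,u)$. In that case, for $k\ne-1$, Euler's identity gives the flux
\begin{equation}\label{flux}
q=\tfrac1{k+1}\big(\tfrac32k\,u\eta+2\rho\,\eta_u\big).
\end{equation}
For $\xi>0$, define the affine functions of $U$
\[
\Lambda^\pm=\xi^3\pm3u\xi+3n/\xi .
\]
On $K$ they satisfy
\begin{equation}\label{Lam}
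\xi\Lambda^\pm=(\xi^2\pm\tfrac32u)^2+3\rho\ \ge(\xi^2-\sqrt{3n})^2,\qquad \Lambda^\pm\ge|\xi-(3n)^{1/4}|^3 .
\end{equation}
A direct computation gives
\begin{equation}\label{gen}
\mathcal L\,\psi(\Lambda^\pm)=-3\,\pa_\xi\,\psi'(\Lambda^\pm).
\end{equation}
So integration of $\psi(\Lambda^\pm)$ in $\xi$ produces an entropy when $\psi'(\infty)=0$.

\begin{lemma}\label{lem-e}
The functions $e^\pm=\int_0^\infty\big(\xi^2\pm2u-(\Lambda^\pm)^{2/3}\big)d\xi$ are convex entropies of degree $3/2$. Let $j^\pm=(e^\pm,q^\pm)$ be given by \eqref{flux}, and put $|Z|_U^2=Z_1^2/n+Z_2^2$. Then
\begin{equation}\label{e-bd}
|e^\pm|\le Cn^{3/4},\quad |q^\pm|\le Cn^{5/4},\quad |\nabla e^\pm\cdot Z|\le Cn^{1/4}|Z|_U,\quad D^2e^\pm[Z]\ge c\,n^{-1/4}|Z|_U^2 .
\end{equation}
Moreover, there is a real constant $C_0$ such that
\begin{equation}\label{coer}
n^2\le4\,j_u\wedge j_n+C_0\,j^-\wedge j^+\qquad\text{on }K .
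\end{equation}
\end{lemma}

\begin{proof}
By \eqref{gen}, $e^\pm$ are entropies, and a change of the variable $\xi$ gives their degree. We have
\begin{equation}\label{hess}
D^2e^\pm[Z]=\frac29\int_0^\infty(\Lambda^\pm)^{-4/3}(\nabla\Lambda^\pm\cdot Z)^2\,d\xi .
\end{equation}
By homogeneity it suffices to take $n=1$, so that $|u|\le2/\sqrt3$. On this segment, \eqref{Lam} and dominated convergence show that $e^\pm$ and $\nabla e^\pm$ are continuous up to the endpoints. The part $1<\xi<2$ of \eqref{hess} gives the lower bound. This proves \eqref{e-bd}.

By \eqref{flux}, $j^-\wedge j^+=\frac45\rho\,(e^-e^+_u-e^+e^-_u)$. On $\{n=1\}$, the equation $\mathcal Le^\pm=0$ is a linear second-order ODE in $u$ with leading coefficient $-\rho$. Its solutions $e^\pm$ are independent: as $u\uparrow2/\sqrt3$, we have $e^-_{uu}\to\infty$, while $e^+_{uu}>0$ stays bounded. Hence their Wronskian has a fixed strict sign for $|u|<2/\sqrt3$. Finally, $4j_u\wedge j_n=4(u^2-1)\ge1$ when $u^2\ge5/4$. On the compact set $u^2\le5/4$ it is enough to take $|C_0|$ large, with the sign of the Wronskian.
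\end{proof}

We write $e=e^++e^-$. We shall also use the concave entropy of degree $1/2$
\begin{equation}\label{Sig}
\Sigma=P_++P_-,\qquad q_\Sigma=\sqrt{n/3}\,(P_+-P_-),\qquad P_\pm=\big(\sqrt{3n}\pm\tfrac32u\big)^{1/2}.
\end{equation}
One checks \eqref{pair} by differentiation. The next lemma truncates $\rho^{-1/2}$.

\begin{lemma}\label{lem-g}
For $\delta>0$ there are entropy pairs $(g_\delta,q_\delta)$, with $g_\delta$ positive, bounded and convex, such that $q_\delta(0)=0$ and $g_\delta\uparrow\rho^{-1/2}$ on $K$ as $\delta\downarrow0$. They satisfy
\begin{equation}\label{g-front}
(\sigma g_\delta-q_\delta)(\sigma^2,\sigma)\le3\qquad\text{for all }\sigma>0 .
\end{equation}
\end{lemma}

\begin{proof}
With $F^\pm=(\Lambda^\pm+\delta)^{-1}$, let
\begin{align*}
g_\delta&=\frac{2\sqrt3}\pi\int_0^\infty(F^++F^-)\,d\xi,\\
q_\delta&=\frac{2\sqrt3}\pi\int_0^\infty\frac{n(F^+-F^-)}{\xi^2}\,d\xi=-\frac{12\sqrt3}\pi\,nu\int_0^\infty F^+F^-\frac{d\xi}\xi .
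\end{align*}
The pair of integrands satisfies the second relation of \eqref{pair} exactly. It satisfies the first up to $\pa_\xi(6uF^+F^-)$, whose integral is zero. By \eqref{Lam}, $g_\delta$ is bounded and continuous on $K$. Since $\Lambda^++\Lambda^-\ge6n/\xi$, we have $|q_\delta|\le|u|g_\delta$, so $q_\delta$ is continuous also at the vacuum.

For $\delta=0$, the substitution $k=\pm\xi^2$ gives
\[
g_0=\frac{\sqrt3}\pi\int_\R\frac{dk}{(k-\frac32u)^2+3\rho}=\rho^{-1/2}.
\]
Also $q_0=-\frac12u\rho^{-1/2}$, since both sides are fluxes of $g_0$ that vanish at $u=0$. For $u\ge0$, both $g_\delta$ and $-q_\delta$ increase as $\delta\downarrow0$. So \eqref{g-front} follows from \eqref{three}.
\end{proof}

Let $a,b\ge0$ be defined by $n=ab$ and $u=a-b$. The Riemann invariants are
\[
w=\inf_{\xi>0}\Lambda^-=2\sqrt a\,(3b-a),\qquad \tilde w=\inf_{\xi>0}\Lambda^+=2\sqrt b\,(3a-b).
\]
They are nonnegative on $K$ and are exchanged by the reflection. The ratio $w/\tilde w$ is strictly increasing in $b/a\in[\frac13,3]$, so $(w,\tilde w)$ determines $U\in K$.

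\begin{lemma}\label{lem-sep}
For $0<c_1<c_2$ there are entropy pairs $j_i=(\eta_i,q_i)$, $i=1,2,3$, such that:
\begin{enumerate}
\item[(a)] $\eta_i\ge0\ge q_i$, $\ q_i=0$ where $\eta_i=0$, and $|j_i|\le C(1+n)^{3/4}$;
\item[(b)] $j_1\wedge j_2\le0$ on $K$, with strict inequality on $\{w<c_1\}$, and $\eta_3>0$ on $\{w>c_2\}$;
\item[(c)] at each point of $K$, either $j_3=0$ or $j_1=j_2=0$;
\item[(d)] $|D^2\eta_i[Z]|+|\nabla\eta_i\cdot Z|^2\le C\,D^2e[Z]$ on $K^\circ$.
\end{enumerate}
\end{lemma}

The construction is in Appendix \ref{app-sep}. By (d), the functions $Ce\pm\eta_i$ are convex. Hence $\dv j_i(U)$ is a Radon measure for every entropy solution $U$.

\subsection{De Giorgi type lemma}
We recall an interaction estimate of Bony's type \cite{Bo}. Let $J_i=(\eta_i,q_i)$, $i=1,2$, be vector fields on a strip $(t_0,t_1)\times\R$. Assume that their divergences are measures of finite total variation $\|\dv J_i\|$, and put $m_i=\|\eta_i\|_{L^\infty_tL^1_x}$. Assume also that $\eta_1,q_2$ belong to mutually dual reflexive Lebesgue spaces, and likewise $\eta_2,q_1$. Then
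\begin{equation}\label{bony}
\Big|\iint J_1\wedge J_2\Big|\le2m_1m_2+m_1\|\dv J_2\|+m_2\|\dv J_1\| .
\end{equation}
To see this, mollify and differentiate $\iint_{x<y}\eta_1(t,x)\eta_2(t,y)\,dx\,dy$ in time.

Combining \eqref{bony} with \eqref{coer} gives the next lemma, proved in Appendix \ref{app-dg}. Let $Q_r=(-r,r)^2$.

\begin{lemma}\label{lem-dg}
Let $U$ be an entropy solution in $Q_2$ with $\iint_{Q_2}n\le A$. Then:
\begin{enumerate}
\item[(1)] $\iint_{Q_1}n^2\le C(A)$;
\item[(2)] if $A\le\eps_0$, a positive absolute constant, and $U=0$ for $t<-1$, then $U=0$ in $Q_1$.
\end{enumerate}
\end{lemma}

\subsection{Compactness}
A smooth $K^\circ$-valued solution of \eqref{sys} satisfies
\begin{equation}\label{visc}
\pa_t\eta(U)+\pa_xq(U)-\eps\,\pa_{xx}\eta(U)=-\eps\,D^2\eta[\pa_xU].
\end{equation}

\begin{lemma}\label{lem-cc}
Let $U_k$ be entropy solutions in $\Omega$, or smooth $K^\circ$-valued solutions of \eqref{sys} with $\eps=\eps_k\to0$. If $n_k$ is bounded in $L^2_{loc}(\Omega)$, then a subsequence converges a.e.\ to an entropy solution.
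\end{lemma}

\begin{proof}
Take $j_1,j_2,j_3$ from Lemma \ref{lem-sep}. The fields $j_i(U_k)$ are bounded in $L^{8/3}_{loc}$. For entropy solutions, their divergences are locally bounded measures, by (d).

In the viscous case, test \eqref{visc} for $\eta=e$ with a cutoff. This bounds $\eps_kD^2e[\pa_xU_k]$ in $L^1_{loc}$. Then, by (d), the right side of \eqref{visc} for $\eta_i$ is bounded in $L^1_{loc}$, and $\eps_k\pa_x\eta_i(U_k)\to0$ in $L^2_{loc}$.

In both cases, Murat's lemma \cite{Mu} shows that $\dv j_i(U_k)$ is precompact in $H^{-1}_{loc}$. By the div-curl lemma \cite{Ta}, the Young measure $\nu$ of a subsequence satisfies
\[
\langle\nu,j_i\wedge j_l\rangle=\langle\nu,j_i\rangle\wedge\langle\nu,j_l\rangle
\]
at almost every point, for all rational $0<c_1<c_2$.

Suppose that $\nu$ charges both $\{w<c_1\}$ and $\{w>c_2\}$. Then $\langle\nu,j_3\rangle\ne0$. By (c), both $\langle\nu,j_1\rangle$ and $\langle\nu,j_2\rangle$ are parallel to this vector. So $\langle\nu,j_1\wedge j_2\rangle=0$, which contradicts (b). Thus $w$ is constant on the support of $\nu$, and by reflection so is $\tilde w$. Hence $\nu$ is a Dirac mass. The growth conditions in \eqref{pair} allow us to pass to the limit in the entropy inequalities.
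\end{proof}

\section{Proof of Theorems \ref{main} and \ref{uniq}}\label{sec3}

\subsection{Uniform estimates}

\begin{proposition}\label{prop-visc}
Under the hypotheses of Theorem \ref{main}, the solution is global. For $t>0$ it is smooth and $K^\circ$-valued. It has mass $M$ and satisfies \eqref{bounds}.
\end{proposition}

This is proved in Appendix \ref{app-visc}.

\subsection{Proposition \ref{prop-key}: a sharp bound on the singular entropy}\label{setup}
Let $U$ be as in Theorem \ref{uniq}. After the rescaling \eqref{inv}, Lemma \ref{lem-dg}(2) reads as follows. Let the box $B=\{|t-t_0|<2\tau,\ |x-x_0|<2r\}$ avoid the origin, and let $\frac12B$ be the concentric box of half the size. Then
\begin{equation}\label{box}
U=0\text{ in }B\cap\{t<t_0-\tau\}\ \text{ and }\ \iint_Bn\le\eps_0\frac{r^3}\tau\quad\Longrightarrow\quad U=0\text{ in }\tfrac12B .
\end{equation}
Take $t_0=0$, $\eps_0r^3=2M\tau^2$ and $|x_0|\ge2r$. This shows that $U$ is supported in $\{|x|\le Ct^{2/3}\}$. Since $u^2\le\frac43n$, it follows that $\|u(t)\|_{L^1}\le Ct^{1/3}$. Therefore $\phi(t,x)=\int_{-\infty}^tn(s,x)\,ds$ satisfies
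\begin{equation}\label{phi}
\pa_t\phi=n,\qquad \pa_x\phi=-u,\qquad \int_\R\phi(t,x)\,dx=Mt\quad(t\ge0).
\end{equation}
It is continuous, because $n\in L^\infty_tL^1_x$ and $u\in L^\infty_tL^2_x$. Define the nondecreasing functions
\[
R_\pm(t)=\sup\big(\{0\}\cup\{x:\phi(t,\pm x)>0\}\big),
\]
and put $I(t)=(-R_-(t),R_+(t))$.

\begin{proposition}\label{prop-key}
For a.e.\ $t>0$, we have $\int_{I(t)}\rho^{-1/2}\,dx\le6t$.
\end{proposition}

Section \ref{sec4} contains the proof. We first deduce the two theorems.

\subsection{Proof of Theorem \ref{uniq}}
Let $\ell$ be the length of $I(t)$ and $x_c$ its midpoint. H\"older's inequality gives $\ell^3\le(\int_I\rho)(\int_I\rho^{-1/2})^2\le36t^2\int_I\rho$. Since $\phi$ vanishes at the ends of $I(t)$,
\[
Mt=\int_I\phi=\int_I(x-x_c)\,u\le\Big(\frac{\ell^3}{12}\int_Iu^2\Big)^{1/2}.
\]
Consequently,
\[
M=\int_I\rho+\frac34\int_Iu^2\ \ge\ \frac{\ell^3}{36t^2}+\frac{9M^2t^2}{\ell^3}\ \ge\ M .
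\]
Equality holds at each step. So $\ell^3=18Mt^2$, that is, $\ell=2\bar R(t)$. On $I(t)$ we get $\rho=\bar R^2/(9t^2)$ and $u=2(x-x_c)/(3t)$. In other words, $U(t,x)=\bar U(t,x-x_c(t))$.

By symmetry, $\int x\phi\,dx=Mtx_c$ and $\int xn\,dx=Mx_c$. Thus $(tx_c)'=x_c$ by \eqref{phi}, and $x_c$ is constant. As $|x_c|\le Ct^{2/3}$, it is zero. \qed

\subsection{Proof of Theorem \ref{main}}
Part (i) is in Proposition \ref{prop-visc}. For (ii), the functions $U_\lambda$ in \eqref{scal} solve \eqref{sys} with $\eps=1/\lambda$. For $\lambda\ge1$,
\begin{equation}\label{resc}
\int x^2n_\lambda(t)\le C(\lambda^{-3}+t)^{4/3},\qquad \int_0^t\!\!\int n_\lambda^2\le C(1+t)^{1/3}.
\end{equation}
By Lemma \ref{lem-cc}, every sequence $\lambda\to\infty$ has a subsequence along which $U_\lambda$ converges a.e.\ in $\{t>0\}$. By \eqref{resc}, the limit has mass $M$. Also $U_\lambda(0)\to0$ in $L^1_{loc}(\R\setminus\{0\})$. Test \eqref{visc} up to $t=0$ with functions supported away from the origin. This shows that the limit, extended by zero to $t<0$, is an entropy solution in $\R^2\setminus\{(0,0)\}$. By Theorem \ref{uniq} it equals $\bar U$.

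It remains to obtain convergence at the fixed time $t=1$. By \eqref{sys} and \eqref{resc}, the $U_\lambda$ are equicontinuous in time with values in distributions. Hence $n_\lambda(1)\to\bar n(1)$ narrowly, and $u_\lambda(1)\rightharpoonup\bar u(1)$ in $L^2$. In particular, the mass outside $J=[-\bar R(1),\bar R(1)]$ tends to zero.

The functions $t\mapsto\int e(U_\lambda)\,dx$ are nonincreasing by \eqref{visc}. They converge in $L^1_{loc}$ to the continuous function $\int e(\bar U)\,dx$, the tails being controlled by \eqref{e-bd} and \eqref{resc}. So they converge at $t=1$. At that time $\nabla e(\bar U)$ is continuous on $J$, and we obtain
\[
\int_J\big[e(U_\lambda)-e(\bar U)-\nabla e(\bar U)\cdot(U_\lambda-\bar U)\big]\,dx\longrightarrow0 .
\]
By strict convexity, $U_\lambda(1)\to\bar U(1)$ in measure. Scheff\'e's lemma gives $n_\lambda(1)\to\bar n(1)$ in $L^1$. By $u^2\le\frac43n$ and \eqref{resc}, $u_\lambda(1)\to\bar u(1)$ in $L^1\cap L^2$. Finally, $v(t,x)=v_0(-\infty)-\int_{-\infty}^xu(t,y)\,dy$. Setting $\lambda=t^{1/3}$ gives (ii). \qed

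\section{Proof of Proposition \ref{prop-key}}\label{sec4}

We keep the setting of Subsection \ref{setup} and study $R=R_+$. The left front is treated by reflection. For $0<x<\sup R$, let $T(x)=\inf\{t:R(t)\ge x\}$ be the arrival time at $x$.

\subsection{Two-sided bounds near the front}
Since $U\in K$, we have $\pa_t\phi\ge\frac34(\pa_x\phi)^2$. By Jensen's inequality, mollifications of $\phi$ satisfy the same inequality. Integration along a segment gives
\begin{equation}\label{harn}
\phi(t+\tau,y)\ge\phi(t,x)-\frac{(x-y)^2}{3\tau}\qquad(\tau>0).
\end{equation}
The choice $y=R(t+\tau)$ yields the upper bound
\begin{equation}\label{up}
\phi(t,x)\le\frac{(R(t+\tau)-x)^2}{3\tau}.
\end{equation}
We claim a matching lower bound, with absolute constants $c_*,C_*>0$:
\begin{equation}\label{low}
\phi\big(T(x)+C_*\tau,\,x\big)\ge c_*\,\frac{\big(x-R(T(x)-\tau)\big)^2}\tau .
\end{equation}

To prove it, use the box $B$ of \eqref{box} centered at $(T(x),x)$, with $2r=x-R(T(x)-\tau)>0$. It avoids the origin, and $U=0$ in $B$ for $t<T(x)-\tau$. If $U$ vanished in $\frac12B$, no mass would cross $(x-r,x+r)$ before the time $T(x)+\tau$. This would give $R(T(x)+\tau)\le x-r$, which is false. Hence $\iint_Bn>\eps_0r^3/\tau$. So $\phi(T(x)+2\tau,y)\ge\eps_0r^2/(4\tau)$ for some $y$ with $|y-x|<2r$. Now \eqref{harn}, with time step $11\tau/\eps_0$, gives \eqref{low}.

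\subsection{Absolute continuity of the front}\label{ac}
For the pair \eqref{Sig} we have $\dv(\Sigma,q_\Sigma)(U)\ge0$. Test this with $\min(\phi/h,1)$, where $h>0$. This is allowed because $\phi\in H^1_{loc}$ and the pair is in $L^2_{loc}$ for $t>0$. For a.e.\ $t_1$ we get
\[
\frac1h\iint_{\{t<t_1,\ \phi<h\}}(n\Sigma-u\,q_\Sigma)\le\int\Sigma(U(t_1,x))\,dx<\infty .
\]
On $K$ we have $|u|\sqrt{n/3}\le\frac23n$, so the integrand is at least $\frac13n\Sigma\ge cn^{5/4}$. Thus
\begin{equation}\label{trace}
\sup_{h>0}\ \frac1h\iint_{\{t<t_1,\ \phi<h\}}n^{5/4}<\infty .
\end{equation}

Suppose that $T(x)<t_1$ and $T'(x)=0$. Then $(x-R(T(x)-\tau))/\tau\to\infty$ as $\tau\downarrow0$. By \eqref{low}, $\phi(T(x)+\tau,x)/\tau\to\infty$, while $\phi(T(x),x)=0$. Let $T(x)+\tau_h$ be the first time at which $\phi(\cdot,x)=h$. For a.e.\ such $x$, Jensen's inequality gives
\[
\frac1h\int_{\{t<t_1,\ \phi<h\}}n^{5/4}\,dt\ge\Big(\frac h{\tau_h}\Big)^{1/4}\longrightarrow\infty\qquad(h\downarrow0).
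\]
By \eqref{trace} and Fatou's lemma, these $x$ form a null set. So $T'>0$ a.e., and the preimage under $T$ of a null set is null. Since $dR$ is the image of Lebesgue measure under $T$, the function $R$ is locally absolutely continuous.

\subsection{Blow-up at the front}\label{blow}
Let $\mathcal F$ be the countable family consisting of $j_n$, the pairs of Lemma \ref{lem-g} with rational $\delta$, and the pairs of Lemma \ref{lem-sep} with rational $c_1,c_2$. Let $\Gamma$ be the graph of $R$ over $t>0$. For $j\in\mathcal F$, consider the Radon measure $\mu_j=\dv j(U)$. Project $\mu_j|_\Gamma$ on the time axis, and let $\theta_j(t)$ be the density of the absolutely continuous part.

Almost every $t_0>0$ has the following properties, for all $j\in\mathcal F$:
\begin{itemize}
\item $\sigma=R'(t_0)$ exists;
\item $t_0$ is a Lebesgue point of $\theta_j$, and the singular part has density zero there;
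\item $|\mu_j|(B_r\setminus\Gamma)=o(r)$ for the discs $B_r$ centered at $(t_0,R(t_0))$.
\end{itemize}
The last property is the density theorem for Radon measures \cite[Section 2.9]{AFP}. Fix such a $t_0$.

Let $U_r(t,x)=U(t_0+rt,R(t_0)+rx)$ and $\phi_r(t,x)=r^{-1}\phi(t_0+rt,R(t_0)+rx)$. The rescaled fronts converge locally uniformly to the line $x=\sigma t$. By \eqref{up}, the $\phi_r$ are locally uniformly bounded. So $n_r=\pa_t\phi_r$ is bounded in $L^1_{loc}$, and by Lemma \ref{lem-dg}(1) it is bounded in $L^2_{loc}$. By Lemma \ref{lem-cc}, along a sequence $r\to0$ we have $U_r\to V$ a.e.\ and $\phi_r\to\varphi$ in $L^2_{loc}$, where $V$ is an entropy solution in $\R^2$.

Until the end of Subsection \ref{state}, $(n,u)$ denotes the components of $V$. Thus $\pa_t\varphi=n$ and $\pa_x\varphi=-u$. Put $d=\sigma t-x$ and $\Pi=\{d>0\}$. Then $V=0$ outside $\Pi$, and $\dv j(V)=\theta_j(t_0)\,\delta_0(d)$. Equivalently,
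\begin{equation}\label{gam}
\dv\big(\mathbf 1_\Pi\,j(V)\big)=\gamma_j\,\delta_0(d),\qquad \gamma_j=\theta_j(t_0)+\sigma\eta(0)-q(0).
\end{equation}
If $\sigma=0$, then \eqref{up} with $\tau\to\infty$ gives $\varphi=0$. In that case $V=0$ and $\theta_j(t_0)=0$.

Assume now that $\sigma>0$. Pass to the limit in \eqref{up} with $\tau=d/\sigma$, and in \eqref{low} with $\tau=d/(2C_*\sigma)$. This gives
\begin{equation}\label{lin}
c\,\sigma d\le\varphi\le\tfrac43\sigma d\qquad\text{a.e. in }\Pi .
\end{equation}
Lemma \ref{lem-dg}(1), applied to squares centered on $\pa\Pi$, then shows that
\begin{equation}\label{strip}
\iint_{\{|t-t_1|<l,\ 0<d<2h\}}n^2\le C_\sigma\,l\,h\qquad\text{for all }t_1\in\R,\ 0<h\le l .
\end{equation}

\subsection{One Riemann invariant is constant}
We claim that $w(V)$ is a.e.\ constant in $\Pi$. If it is not, there are rationals $0<c_1<c_2$ such that $\{w<c_1\}$ and $\{w>c_2\}$ both meet $\Pi$ in positive measure. Let $J_i=j_i(V)$, $i=1,3$, be given by Lemma \ref{lem-sep}, and let $\gamma_i$ be their constants in \eqref{gam}. Neither field vanishes a.e.\ in $\Pi$, but at each point at least one of them is zero.

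For large $L$, the function $\chi=(L-t)_+(L+x)_+$ has compact support in $\overline\Pi$, because $\sigma>0$. By (a), $J_i\cdot\nabla\chi\le0$, with strict inequality where $\chi>0$ and $J_i\ne0$. Testing \eqref{gam} with $\chi$ gives $\gamma_3>0$.

The field $J=\mathbf 1_\Pi(\gamma_3J_1-\gamma_1J_3)$ is in $L^2_{loc}$ and is divergence free in $\R^2$. So $J=\nabla^\perp\Theta$, where $\Theta\in H^1_{loc}$ vanishes outside $\Pi$. Since $J_1\wedge J_3=0$, we have $J_1\cdot\nabla\Theta=0$. Testing $\dv J_1=0$ with $\chi|\Theta|\in H^1_0(\Pi)$ gives
\[
\iint_\Pi|\Theta|\,J_1\cdot\nabla\chi=0 .
\]
As $L$ is arbitrary, $\Theta=0$ a.e.\ on $\Pi\cap\{J_1\ne0\}$. Hence $\nabla\Theta=0$ a.e.\ on that set. But there $J=\gamma_3J_1\ne0$, a contradiction.

So $w(V)=c_0\ge0$ in $\Pi$. By the definition of $w$, this implies
\[
n=f(u),\qquad f(u)=\max_{\xi\ge0}\big(u\xi^2+\tfrac13c_0\xi-\tfrac13\xi^4\big).
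\]
The maximizer $\xi$ is unique, and it satisfies $f'=\xi^2$ and $f=\xi^4-u\xi^2$. Thus $f$ is convex and $C^1$, it is strictly convex on $[0,\infty)$, and $(uf)'=(f')^2$.

\subsection{The state behind the front}\label{state}
We now show that
\begin{equation}\label{st}
\gamma_j=(\sigma\eta-q)(\sigma^2,\sigma)\qquad\text{for all }j=(\eta,q)\in\mathcal F .
\end{equation}
Let $s=\varphi/d$. By \eqref{lin}, it takes values in a compact subset of $(0,\infty)$. We have
\begin{equation}\label{ds}
d\,\pa_ts=n-\sigma s,\qquad d\,\pa_xs=s-u .
\end{equation}
Define $E(s)=f(s)-\sigma s$ and
\[
\Delta(u,s)=(u-s)\big(uf(u)-sf(s)\big)-\big(f(u)-f(s)\big)^2=\frac12\int_s^u\!\!\int_s^u\big(f'(y)-f'(z)\big)^2dy\,dz .
\]
Let $A_1'=f+E$ and $A_2'(s)=sf(s)$. Then \eqref{ds} and the conservation of mass give
\[
\pa_t\big(ns-A_1(s)\big)+\pa_x\big(nus-A_2(s)\big)=-\frac{\Delta(u,s)+E(s)^2}d\qquad\text{in }\Pi .
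\]
The product rule applies because, locally, $n,\pa_ts\in L^2$, $nu\in L^{4/3}$ and $\pa_xs\in L^4$.

Test this identity with a cutoff supported in $\{|t|\le2,\ h\le d\le2\}$ and equal to one on $\{|t|\le1,\ 2h\le d\le1\}$. By \eqref{strip}, the left side is bounded independently of $h$. So $(\Delta+E^2)/d$ is integrable on $\{|t|<1,\ 0<d<1\}$. In particular, the mean of $\Delta+E^2$ over $\{|t|<1,\ h<d<2h\}$ tends to zero with $h$.

Fix $L\ge1$. Choose $t_h$ such that the mean over $\{|t-t_h|<Lh,\ h<d<2h\}$ also tends to zero. Put $(V_h,s_h)(t,x)=(V,s)(t_h+ht,\sigma t_h+hx)$. On $B_L=\{|t|<L,\ 1<d<2\}$ we have $u_h-s_h\to0$ and $E(s_h)\to0$ in measure. By \eqref{ds} and \eqref{strip}, $\nabla s_h\to0$ in $L^1(B_L)$. So, along a subsequence, $s_h$ tends to a constant $s_*>0$ with $E(s_*)=0$, and $V_h\to(\sigma s_*,s_*)$ in measure on $B_L$.

The identity \eqref{gam} holds for $V_h$ with the same $\gamma_j$. Test it with $L^{-1}\zeta(t/L)\min\{1,(2-d)_+\}$, where $\zeta\in C^1_c(-1,1)$ has integral one. By \eqref{strip}, the term containing $\zeta'$ is $O(1/L)$. Letting $h\to0$, we find
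\[
\big|\gamma_j-(\sigma\eta-q)(\sigma s_*,s_*)\big|\le C_j/L\qquad\text{for all }j\in\mathcal F .
\]
The function $E$ has at most two positive zeros. So one value of $s_*$ occurs for arbitrarily large $L$, and for this value the left side is zero. Taking $j=j_n$, for which $\gamma_j=0$, gives $\sigma s_*(\sigma-s_*)=0$. Hence $s_*=\sigma$, and \eqref{st} follows.

\subsection{Conclusion}
Let $j=(g_\delta,q_\delta)$ with $\delta$ rational. By \eqref{gam}, \eqref{st} and \eqref{g-front},
\[
\theta_j(t)\le3-g_\delta(0)\,R'(t)\qquad\text{for a.e. }t>0 .
\]
This also holds where $R'(t)=0$, since $\theta_j(t)=0$ there. The same bound holds on the left front. The two fronts are disjoint for $t>0$, by \eqref{phi}.

Since $\mu_j\le0$, we may discard all of $\mu_j$ except these two absolutely continuous parts. Using Subsection \ref{ac}, we obtain for a.e.\ $0<t_0<t$
\[
\Big[\int_\R\big(g_\delta(U)-g_\delta(0)\big)dx\Big]_{t_0}^t=\mu_j\big((t_0,t)\times\R\big)\le6(t-t_0)-g_\delta(0)\big(|I(t)|-|I(t_0)|\big).
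\]
Let $t_0\to0$. As $g_\delta$ is bounded and $|I(t_0)|\to0$, we get $\int_{I(t)}g_\delta(U)\le6t$. Monotone convergence as $\delta\downarrow0$ finishes the proof. \qed

\appendix

\section{Proof of Lemma \ref{lem-dg}}\label{app-dg}

Let $\Phi(r)$, $Y(r)$ and $X(r)$ be the integrals of $n$, $n^{3/2}$ and $n^2$ over $Q_r$, and put $Z=\Phi+Y$. Throughout, $1\le r<r'<2$ and $h=r'-r$. Constants may depend on $A$.

{\bf Step 1.} Let $\chi$ be a cutoff between $Q_r$ and $Q_{r'}$. If $\dv j(U)\le0$, then $\|\dv(\chi j(U))\|\le2\iint|j(U)||\nabla\chi|$. We also have $\iint_{Q_{r'}}n^{5/4}\le\Phi^{1/2}Y^{1/2}\le CZ^{3/4}$. With $Z=Z(r')$, this gives
\[
\|\dv(\chi j_n)\|\le\frac{CZ}h,\qquad \|\dv(\chi j^\pm)\|\le\frac{CZ^{3/4}}h,\qquad \|\dv(\chi j_u)\|\le\frac{CZ^{1/2}}h .
\]
The first bound controls $m=\|\chi n\|_{L^\infty_tL^1_x}\le CZ/h$. The corresponding norms of $\chi e^\pm$ and $\chi u$ are at most $Cm^{3/4}$ and $Cm^{1/2}$. Then \eqref{coer} and \eqref{bony} yield
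\[
X(r)\le Ch^{-2}Z(r')^{3/2}.
\]

{\bf Step 2.} Since $Y\le\Phi^{1/2}X^{1/2}$, Young's inequality gives $Z(r)\le\frac12Z(r')+Ch^{-4}\Phi(r')$. The standard absorption lemma \cite[Lemma 6.1]{Gi} removes the term $\frac12Z(r')$. Using Step 1 with an intermediate radius, we get
\[
X(r)\le Ch^{-8}\Phi(r')^{3/2},\qquad Y(r)\le Ch^{-4}\Phi(r')^{5/4}.
\]
This proves (1).

{\bf Step 3.} Let $A=1$, and assume that $U=0$ for $t<-1$. The mass equation, tested with a cutoff in $x$, gives
\[
\Phi(r)\le Ch^{-1}Y\Big(\frac{r+r'}2\Big)\le Ch^{-5}\Phi(r')^{5/4}.
\]
For $\Phi_k=\Phi(1+2^{-k})$, $k\ge1$, this is the De Giorgi recursion $\Phi_{k+1}\le C2^{5k}\Phi_k^{5/4}$. If $C\Phi_1^{1/4}\le2^{-25}$, induction gives $\Phi_k\le2^{-20(k-1)}\Phi_1$. Hence $\Phi(1)=0$, which proves (2). \qed

\section{Proof of Lemma \ref{lem-sep}}\label{app-sep}

{\bf Step 1 (Construction).} For $c>0$ and $U\in K$, factor the quartic
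\[
\kappa\big(\Lambda^-(\kappa)-c\big)=\kappa^4-3u\kappa^2-c\kappa+3n=(\kappa^2-2p\kappa+A)(\kappa^2+2p\kappa+B).
\]
Here $p=c/(4y)$, $A=\sqrt{3n+y^2}-y$ and $B=\sqrt{3n+y^2}+y$, where $y>0$ solves
\[
c^2=8y^2\big(\tfrac32u+\sqrt{3n+y^2}\big).
\]
On $K$ the right side increases strictly from $0$ to $\infty$. So $y$ is unique and continuous in $(U,c)$, and $B$ is strictly increasing in $c$.

The roots of the second factor have negative real part. Those of the first are $p\pm\sqrt{-H}$, with $H=A-p^2$. Therefore $H$ has the sign of $w-c$. We write $H_\pm=\max(\pm H,0)$.

At a simple root $\kappa$, implicit differentiation gives $\kappa_n=-3/(\kappa\,\pa_\kappa\Lambda^-)$ and $\kappa_u=-\kappa^2\kappa_n$. It follows that $(\kappa,n/\kappa)$ satisfies the two differential relations in \eqref{pair}. Subtract these pairs for the two roots of the first factor, and use $n/A=B/3$. We find that $\sqrt{H_\pm}\,(1,-B/3)$ satisfy the relations off the curve $\{w=c\}$. Being continuous, they satisfy them in $\mathcal D'(K^\circ)$.

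Choose nonzero functions $0\le\zeta_i\in C_c^\infty(c_1,c_2)$, $i=1,2,3$, whose supports are disjoint intervals in increasing order. Set
\[
j_i=\int\zeta_i(c)\sqrt{H_-}\,\big(1,-\tfrac B3\big)\,dc\quad(i=1,2),\qquad j_3=\int\zeta_3(c)\sqrt{H_+}\,\big(1,-\tfrac B3\big)\,dc .
\]
The roots of the quartic are $O((1+n)^{1/4})$, which gives (a). Properties (b) and (c) follow from the sign of $H$ and the monotonicity of $B$.

{\bf Step 2 (Integral representations).} Since $2\sqrt{H_-}=|\{\xi>0:\Lambda^-<c\}|$, we have $\eta_i=\int_0^\infty\psi(\Lambda^-)\,d\xi$ for $i=1,2$, with $\psi(s)=\frac12\int_s^\infty\zeta_i$.

For $\eta_3$, let $U\in K^\circ$ with $w\ne c$, and let $\pa$ be a directional derivative in $U$. Integrate $F(\kappa)=\pa\Lambda^-/(\Lambda^--c)$ around the first quadrant. This function is regular at $0$ and is $O(\kappa^{-2})$ at infinity. Its residue at a simple root $\kappa$ is $-\pa\kappa$. Real poles contribute only imaginary terms, and $\Lambda^-(i\xi)=-i\Lambda^+(\xi)$. Taking real parts, we obtain
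\[
2\pi\,\pa\sqrt{H_+}=\mathrm{p.v.}\!\int_0^\infty\frac{\pa\Lambda^-}{\Lambda^--c}\,d\xi+\int_0^\infty\frac{c\,\pa\Lambda^+}{(\Lambda^+)^2+c^2}\,d\xi .
\]
By continuity across $\{w=c\}$, it follows that, up to a function of $c$ alone,
\[
2\pi\sqrt{H_+}=\int_0^\infty\Big(\log\frac{|\Lambda^--c|}{\xi^3}-\arctan\frac c{\Lambda^+}\Big)d\xi\qquad\text{in }K^\circ .
\]
We integrate this identity against $\zeta_3$.

{\bf Step 3 (Derivative bounds).} By Step 2, each $\eta_i$ is smooth in $K^\circ$, and hence so is $q_i$. Moreover,
\[
\nabla\eta_i\cdot Z=\sum_\pm\int_0^\infty\psi_\pm'(\Lambda^\pm)\,\nabla\Lambda^\pm\cdot Z\,d\xi,\qquad
D^2\eta_i[Z]=\sum_\pm\int_0^\infty\psi_\pm''(\Lambda^\pm)(\nabla\Lambda^\pm\cdot Z)^2d\xi,
\]
where $|\psi_\pm^{(k)}(s)|\le C(1+s)^{-k}$ for $k=1,2$. Comparison with \eqref{hess} gives the bound on the Hessian in (d). The bound on the gradient follows from the Cauchy--Schwarz inequality, because $\int_0^\infty(1+\Lambda^\pm)^{-2/3}d\xi\le C$ by \eqref{Lam}. \qed

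\section{Proof of Proposition \ref{prop-visc}}\label{app-visc}

{\bf Step 1 (Invariant region and global existence).} Duhamel's formula gives a unique maximal solution of \eqref{sys} with $\eps=1$. It is smooth for $t>0$, satisfies $\|\pa_xU(t)\|_\infty\le Ct^{-1/2}$ for small $t$, and continues as long as it stays bounded. A computation gives
\[
\pa_t\rho-\pa_{xx}\rho-\tfrac12u\,\pa_x\rho+(\pa_xu)\rho=\tfrac32(\pa_xu)^2 .
\]
By \eqref{data} and the maximum principle, $\rho\ge0$; thus $K$ is an invariant region in the sense of \cite{CCS}. The drift $u$ is bounded locally in time. Hence the mass is conserved and the second moment stays finite.

If $\rho$ vanished at some point with $t>0$, the strong maximum principle would give $\rho=\pa_xu=0$ at earlier times. Then $n$ would be constant in $x$, which is impossible. So $U\in K^\circ$ for $t>0$.

Let $N=\sup_{s\le t}\|n(s)\|_\infty$. Then $\|nu\|_{L^{4/3}}\le CN^{3/4}$. Duhamel's formula from the time $(t-1)_+$ gives $N\le C+CN^{3/4}\int_0^1s^{-7/8}ds$. Hence the solution is global and uniformly bounded.

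{\bf Step 2 (Decay).} Let $W(t)=\sup_{s\le t}\int(1+x^2)n(s)\,dx$ and $X(t)=\int_0^t\int n^2$. From
\[
\frac d{dt}\int x^2n=2M+2\int xnu\le2M+CW^{1/2}\|n\|_{L^2}
\]
we get
\begin{equation}\label{W}
W\le C(1+t)+CtX .
\end{equation}
H\"older's inequality with the weight $1+x^2/W$ gives $\int n^{3/4}\le CW^{1/8}$ and $\int|u|\le CW^{1/4}$.

Integrate \eqref{visc} for $\eta=e^\pm$, using cutoffs and the integrability of $j^\pm(U)$. By \eqref{e-bd} and the boundedness of $n$,
\[
\int_0^t\!\!\int|\pa_xU|_U^2\le C\int_0^t\!\!\int D^2e^\pm[\pa_xU]\le CW^{1/8}.
\]
Now apply \eqref{bony} on $(0,t)\times\R$ to the fields $(\eta,q-\pa_x\eta)$, first for $j_u,j_n$ and then for $j^-,j^+$. In both cases the right side is at most $CW^{1/4}$. By \eqref{e-bd}, the terms $\pa_x\eta$ change the wedge products by at most $Cn|\pa_xU|_U$. Therefore \eqref{coer} gives
\[
X\le CW^{1/4}+CX^{1/2}W^{1/16}.
\]
Since $W\ge M$, this implies $X\le CW^{1/4}$. Together with \eqref{W}, we obtain $W\le C(1+t)^{4/3}$ and $X\le C(1+t)^{1/3}$. \qed

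\end{document}
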